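\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\baselineskip16pt

\title[Benedicks' theorem for mixed states]{Benedicks' theorem for mixed states and for the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a nonzero real integrable function on $\R^{2n}$ is supported on a set of finite measure, then its Weyl quantization has infinitely many eigenvalues of each sign. The Wigner function $W$ of every mixed state satisfies $\int_{E^c}|W|\ge e^{-C|E|}$ for every set $E$ of finite measure, and no such inequality holds in $L^2$. On the Heisenberg group, there is a nonzero integrable function, supported on a set of finite measure, whose Fourier transform has rank at most one for every $\lambda\ne0$.
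\end{abstract}

\maketitle

\section{Introduction}

A theorem of Benedicks \cite{B} says that a function in $L^2(\R^n)$ is zero as soon as it and its Fourier transform both vanish outside sets of finite measure. Amrein and Berthier \cite{AB} proved a corresponding $L^2$ inequality, and Nazarov \cite{N} found how its constant depends on the sets when $n=1$. The survey \cite{FS} places these results among the other forms of the uncertainty principle.

Narayanan and Ratnakumar \cite{NR} carried the theorem to the Heisenberg group $\Hn=\C^n\times\R$, using the rank to measure the size of the Fourier transform. They proved that an integrable function supported on $B\times\R$, with $B$ compact, is zero if all the operators $\hat f(\lambda)$ have finite rank. Vemuri \cite{V} showed that $B$ need only have finite measure; see also \cite{GS}. This paper examines both hypotheses. We show that finite rank can be weakened to a one-sided condition on eigenvalues, which admits all mixed quantum states. We also show that the cylinder $B\times\R$ cannot be replaced by an arbitrary set of finite measure in $\Hn$.

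The statements require some notation. We write $|E|$ for Lebesgue measure, and say that a function is supported on $E$ if it vanishes almost everywhere on the complement $E^c$. The Weyl quantization of $a\in L^1(\R^{2n})$ is the operator $a^w$ on $L^2(\R^n)$ with kernel
$$K(u,v)=\int_{\R^n}a\Big(\frac{u+v}2,\xi\Big)\,e^{2\pi i(u-v)\cdot\xi}\,d\xi .$$
It is compact, and it is self-adjoint when $a$ is real. In that case we write $a^w=(a^w)_+-(a^w)_-$ for its decomposition into positive and negative parts. A \emph{state} is a positive (that is, positive semidefinite) operator of trace one. Its \emph{Wigner function} $W\in L^2(\R^{2n})$ is its Weyl symbol. States of rank one are called pure.

For $\lambda\ne0$ and $z=x+iy$, the Schr\"odinger representation of $\Hn$ and the Fourier transform of $f\in L^1(\Hn)$ are
$$\pi_\lambda(z,t)\varphi(\xi)=e^{i\lambda(t+x\cdot\xi+\frac12x\cdot y)}\varphi(\xi+y),\qquad
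\hat f(\lambda)=\int_{\Hn}f(z,t)\,\pi_\lambda(z,t)\,dz\,dt .$$
We denote by $\mathcal P$ the reflection $\mathcal P\varphi(\xi)=\varphi(-\xi)$. Our main results are the following.

\begin{Theorem}\label{main}
Let $a\in L^1(\R^{2n})$ be real and let $E\subset\R^{2n}$ have finite measure.

I. If $a\ne0$ is supported on $E$, then $a^w$ has infinitely many positive and infinitely many negative eigenvalues.

II. There is a constant $C$, depending only on $n$, such that
\begin{equation}\label{ineq}
\tr|a^w|\le e^{C|E|}\Big(2\tr (a^w)_-+\int_{E^c}|a|\Big).
\end{equation}
In particular, the Wigner function of every state satisfies
\begin{equation}\label{state}
\int_{E^c}|W|\ge e^{-C|E|}.
\end{equation}

III. There is no such inequality in $L^2$. For every $\epsilon>0$ there are a state and a set $E$ with $|E|\le\epsilon$ such that $\|W\|_{L^2(E^c)}\le\epsilon\|W\|_2$.
\end{Theorem}

\begin{Theorem}\label{heis}
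I. Let $f\in L^1(\Hn)$ be supported on $B\times\R$, where $|B|<\infty$. If, for almost every $\lambda$, the operator $\hat f(\lambda)\mathcal P$ is the sum of a positive operator and an operator of finite rank, then $f=0$.

II. Every $f_0\in L^1\cap L^2(\Hn)$ can be changed on a set of arbitrarily small measure into a function $f\in L^1\cap L^2(\Hn)$ such that $\hat f(\lambda)$ has rank at most one for every $\lambda\ne0$. In particular, there are nonzero functions with this property which are supported on sets of arbitrarily small measure.
\end{Theorem}

\noindent{\bf Remark I:} By Theorem \ref{main}, the Wigner function of a state is never supported on a set of finite measure. For pure states this is the theorem of Janssen \cite{Ja}, Jaming \cite{J1} and Wilczok \cite{Wi}, and for states of finite rank it follows from \cite{V}. For general states the only earlier result we know is that the support cannot be compact, which is due to de Gosson and Luef \cite{GL}. Part I contains all these statements, and Theorem \ref{heis}.I contains the Heisenberg group theorems of \cite{NR,V}.

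Part I has two further consequences. The operator $(1_E)^w$, which computes integrals of Wigner functions over $E$ (see \cite{L}), has infinitely many negative eigenvalues whenever $0<|E|<\infty$. Also, a state of finite rank is determined among \emph{all} states by its Wigner function outside any set of finite measure; to see this, apply Part I to the difference of two states.

\medskip
\noindent{\bf Remark II:} Let $n=1$. The Gaussian Wigner function $2e^{-2\pi(x^2+\xi^2)}$ has mass $e^{-2|E|}$ outside a centred disc $E$, so \eqref{ineq} and \eqref{state} are optimal up to the value of $C$. The Wigner majorization conjecture \cite{VJC} asserted that \eqref{state} holds with $C=2$ when $W\ge0$. It was recently disproved \cite{H,VCC}. Theorem \ref{main} shows that it becomes true, for all states, with a larger constant.

Taking $E=\{|W|>t\}$ in \eqref{state} gives $\int\min(|W|,t)\ge\int_0^\infty\min(Ce^{-Cr},t)\,dr$. Integrating this against $p(1-p)t^{p-2}dt$, we get
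$$\int|W|^p\ge C^{p-1}/p,\qquad 0<p<1.$$
For $n=1$, the R\'enyi entropies of these orders therefore fall below those of the Gaussian by at most $\log(C/2)$, uniformly as $p\to0$.

For $n\ge2$, Gaussians show only that the exponent in \eqref{state} cannot be smaller than a multiple of $|E|^{1/n}$ for large $|E|$. We have not determined the best exponent in that case.

\medskip
\noindent{\bf Remark III:} Part III has no counterpart for pure states, which satisfy $\|W\|_2=1$ and $|W|\le2^n$. The examples are built from the comb states of Gottesman, Kitaev and Preskill \cite{GKP} and the binary simplex code.

\medskip
\noindent{\bf Remark IV:} A function on $\Hn$ supported on a set of finite measure is zero if $\hat f(\lambda)$ vanishes outside a set of finite measure; see \cite{PS}, and \cite{AL} for a result on general unimodular groups. The theorem of \cite{NR} puts no restriction on the set of $\lambda$. Theorem \ref{heis}.II shows that, for general supports of finite measure, no bound on the ranks can replace such a restriction. Its proof follows Menshov's method of correction \cite{M}. Nazarov and Olevskii \cite{NO} used an iteration of this kind to construct functions on $\R$ with support of finite measure and small spectrum.

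\medskip
We now collect the facts about the Weyl calculus that are used below; see \cite{F}. The Euclidean Fourier transform is $\hat k(\xi)=\int k(h)e^{-2\pi ih\cdot\xi}dh$. For $\varphi,\psi\in L^2(\R^n)$ let
$$\W(\varphi,\psi)(x,\xi)=\int\varphi(x+h/2)\,\overline{\psi(x-h/2)}\,e^{-2\pi ih\cdot\xi}\,dh .$$
This is the symbol of the operator $\langle\cdot,\psi\rangle\varphi$, and $\langle a^w\varphi,\psi\rangle=\int a\,\W(\varphi,\psi)$. An operator determines its symbol, and $a\mapsto a^w$ is unitary from $L^2(\R^{2n})$ onto the Hilbert--Schmidt operators.

Let $g(u)=2^{n/4}e^{-\pi|u|^2}$, and for $\zeta=(\zeta_1,\zeta_2)\in\R^{2n}$ let $g_\zeta(u)=e^{2\pi i\zeta_2\cdot u}g(u-\zeta_1)$. Then $\W(g_\zeta,g_\zeta)$ is the probability density $2^ne^{-2\pi|\cdot-\zeta|^2}$, and every bounded positive operator $T$ satisfies
\begin{equation}\label{trace}
\tr T=\int_{\R^{2n}}\langle Tg_\zeta,g_\zeta\rangle\,d\zeta .
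\end{equation}

If $f^\lambda(z)=\int f(z,t)e^{i\lambda t}dt$, then $\hat f(\lambda)\mathcal P$ has the kernel
$\int f^\lambda(x-i(u+v))\,e^{i\lambda x\cdot(u-v)/2}\,dx$. Hence
\begin{equation}\label{link}
\hat f(\lambda)\mathcal P=a_\lambda^w,\qquad a_\lambda(q,\xi)=(4\pi/|\lambda|)^n\,f^\lambda(4\pi\xi/\lambda-2iq).
\end{equation}

The last ingredient is Nazarov's inequality \cite{N}, extended to $n\ge2$ by Jaming \cite{J2}.

\begin{Theorem}\label{naz}
There is $C_0=C_0(n)\ge1$ such that, for all sets $S,\Sigma\subset\R^n$ of finite measure and all $\varphi\in L^2(\R^n)$,
$$\|\varphi\|_2^2\le C_0e^{C_0|S||\Sigma|}\big(\|\varphi\|_{L^2(S^c)}^2+\|\hat\varphi\|_{L^2(\Sigma^c)}^2\big).$$
\end{Theorem}

\section{Proof of the main results}

Our first lemma is a form of Theorem \ref{naz} with errors measured in $L^1$.

\begin{Lemma}\label{L1}
If $k,\hat k\in L^1(\R^n)$ and $S,\Sigma$ have finite measure, then
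$$\|\hat k\|_{L^2(\Sigma)}\le C_0e^{C_0|S||\Sigma|}\,|\Sigma|^{1/2}\big(\|k\|_{L^1(S^c)}+|S|\,\|\hat k\|_{L^1(\Sigma^c)}\big).$$
\end{Lemma}

\begin{proof}
Let $\mathcal F$ be the Fourier transform, and consider the operator $H=1_\Sigma\mathcal F1_S\mathcal F^{-1}$ on $L^2(\Sigma)$. By Theorem \ref{naz},
$$\langle(I-H)b,b\rangle=\|\mathcal F^{-1}b\|^2_{L^2(S^c)}\ge C_0^{-1}e^{-C_0|S||\Sigma|}\|b\|_2^2,\qquad b\in L^2(\Sigma).$$
Take $b=1_\Sigma\hat k$, which is bounded, and put $w=1_{\Sigma^c}\hat k$. Since $k=\mathcal F^{-1}b+\mathcal F^{-1}w$, we have
$$(I-H)b=1_\Sigma\,\mathcal F\big(1_{S^c}k+1_S\mathcal F^{-1}w\big).$$
The right side is bounded pointwise by $\|k\|_{L^1(S^c)}+|S|\,\|w\|_1$, and the lemma follows.
\end{proof}

As in \cite{NR}, we shall study an operator through the slices of its kernel.

\begin{Lemma}\label{kernel}
Let $a\in L^1(\R^{2n})$ be real, let $A=a^w$, and suppose that $\tr A_-<\infty$. Then $A$ is of trace class. Write $A=\sum\mu_j\langle\cdot,\phi_j\rangle\phi_j$ with $\phi_j$ orthonormal, and put
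$$K(u,v)=\sum\mu_j\phi_j(u)\overline{\phi_j(v)},\qquad \rho=\sum|\mu_j||\phi_j|^2,\qquad\rho_-=\sum_{\mu_j<0}|\mu_j||\phi_j|^2,$$
and $k_x(h)=K(x+h/2,x-h/2)$. For almost every $x$,
\begin{equation}\label{slice}
a(x,\cdot)=\widehat{k_x},\qquad \rho(x)=\int a(x,\xi)\,d\xi+2\rho_-(x).
\end{equation}
\end{Lemma}

\begin{proof}
The function $\zeta\mapsto\langle Ag_\zeta,g_\zeta\rangle$ is the convolution of $a$ with a probability density. So \eqref{trace} gives $\tr A_+=\int a+\tr A_-<\infty$.

After changing the $\phi_j$ on a null set, we may assume that $\rho$ is finite everywhere. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|K(u,v)|^2\le\rho(u)\rho(v).
\end{equation}
Thus $k_x\in L^1(\R^n)$ for every $x$. Since $K$ is the kernel of the Hilbert--Schmidt operator $A$, the first identity in \eqref{slice} follows. It implies that
$$\int a(x,\xi)\,e^{-\pi\epsilon^2|\xi|^2}d\xi=\int k_x(h)\,\epsilon^{-n}e^{-\pi|h|^2/\epsilon^2}dh .$$
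Since $\sum|\mu_j|<\infty$, the map $h\mapsto K(\cdot+h/2,\cdot-h/2)$ is bounded and continuous with values in $L^1(\R^n)$. Letting $\epsilon\to0$, both sides converge in $L^1(dx)$, and we obtain $\int a(x,\xi)d\xi=K(x,x)=\rho(x)-2\rho_-(x)$.
\end{proof}

For $E\subset\R^{2n}$ of finite measure and $U\subset\R^n$, set
$$E_x=\{\xi:(x,\xi)\in E\},\quad\sigma(x)=|E_x|,\quad\eta(x)=\int_{E_x^c}|a(x,\xi)|\,d\xi,\quad m(U)=\int_{U^c}\rho .$$
Note that $\int\sigma=|E|$ and $\int\rho=\tr|A|$. The next estimate is the main step. It bounds each slice of the symbol by the mass of $\rho$ outside an \emph{arbitrary} set $U$, and the bound is strong where $E_x$ is small.

\begin{Proposition}\label{key}
Assume the hypotheses of Lemma \ref{kernel}, and let $C_1=2^{n+1}C_0$. If $|U|<\infty$, then for almost every $x$,
\begin{equation}\label{k1}
\|a(x,\cdot)\|_{L^2(E_x)}\le C_1e^{C_1\sigma(x)|U|}\,\sigma(x)^{1/2}\big(m(U)+|U|\,\eta(x)\big),
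\end{equation}
\begin{equation}\label{k2}
\rho(x)\le C_1e^{C_1\sigma(x)|U|}\,\sigma(x)\big(m(U)+|U|\,\eta(x)\big)+\eta(x)+2\rho_-(x).
\end{equation}
\end{Proposition}

\begin{proof}
Let $S$ be the set of $h$ for which at least one of the points $x\pm h/2$ lies in $U$. Then $|S|\le2^{n+1}|U|$. By \eqref{cs} and the Cauchy--Schwarz inequality,
$$\int_{S^c}|k_x(h)|\,dh\le\Big(\int_{S^c}\rho(x+h/2)\,dh\int_{S^c}\rho(x-h/2)\,dh\Big)^{1/2}\le2^nm(U).$$
Lemma \ref{L1}, with $k=k_x$ and $\Sigma=E_x$, gives \eqref{k1}. Since
$$\int|a(x,\xi)|\,d\xi\le\sigma(x)^{1/2}\|a(x,\cdot)\|_{L^2(E_x)}+\eta(x),$$
the second identity in \eqref{slice} then gives \eqref{k2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with Part I. Since $a$ may be replaced by $-a$, it is enough to reach a contradiction when $A=a^w\neq0$ has only finitely many negative eigenvalues. Lemma \ref{kernel} applies, and $\eta=0$ almost everywhere. Normalize so that $\int\rho=1$, and choose $\mu>0$ such that $A$ has no eigenvalue in $(-\mu,0)$. Put $C_2=C_1e^{C_1}$, and fix $\delta>0$ so small that
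\begin{equation}\label{delta}
C_2\delta+2\mu^{-1}(C_2^2+1)\delta<1 .
\end{equation}

For $s>0$ define
$$M=\{\sigma>s\},\qquad Y=\Big\{u:\int\rho(v)\,1_M\Big(\frac{u+v}2\Big)dv>\delta\Big\},\qquad U=M\cup Y .$$
By Chebyshev's inequality, $|Y|\le2^n|M|/\delta$. By dominated convergence,
$$s|M|+\int_{M^c}\sigma=\int\min(\sigma,s)\longrightarrow0\qquad(s\to0).$$
We may therefore fix $s$ so that $s|U|\le1$ and $\int_{M^c}\sigma\le\delta$. Write $m=m(U)$, so that $m\le1$. For almost every $x\notin M$, Proposition \ref{key} and Plancherel's theorem give
\begin{equation}\label{far}
\|k_x\|_2^2\le C_2^2\,\sigma(x)\,m^2,\qquad\rho(x)\le C_2\,\sigma(x)\,m+2\rho_-(x).
\end{equation}

To control $\rho_-$, observe that
$$\int|K(u,v)|^2dv=\sum\mu_j^2|\phi_j(u)|^2\ge\mu\,\rho_-(u).$$
Integrate over $u\notin U$, and split the pairs $(u,v)$ according to their midpoint. If the midpoint is outside $M$, use \eqref{far}; the map $(x,h)\mapsto(x+h/2,x-h/2)$ preserves measure. If it is in $M$, use \eqref{cs} and the fact that $u\notin Y$. We obtain
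$$\mu\int_{U^c}\rho_-\le\int_{M^c}\|k_x\|_2^2\,dx+\delta\int_{U^c}\rho\le(C_2^2+1)\,\delta m .$$
Integrating the second inequality in \eqref{far} over $U^c$ now yields
$$m\le C_2\delta m+2\mu^{-1}(C_2^2+1)\delta m .$$
By \eqref{delta}, $m=0$. But then \eqref{k1} shows that $a=0$, a contradiction.

\medskip
For Part II we may assume that $\tr A_-<\infty$. Let $\sigma^*$ be the nonincreasing rearrangement of $\sigma$ on $(0,\infty)$. For $j\in\Z$ put
$$U_j=\{\sigma>\sigma^*(2^j)\},\qquad\epsilon_j=2^j\sigma^*(2^j),\qquad m_j=m(U_j).$$
The sets $U_j$ increase to $\{\sigma>0\}$, and
$$|U_j|\le2^j,\qquad\sum_j\epsilon_j\le2\int_0^\infty\sigma^*=2|E| .$$
On $D_j=U_{j+1}\setminus U_j$ we have $\sigma\,|U_{j+1}|\le2\epsilon_j$, and hence also $\int_{D_j}\sigma\le2\epsilon_j$. Put $d_j=\int_{D_j}(\eta+2\rho_-)$ and $\theta_j=2C_1\epsilon_j$. Integrating \eqref{k2}, with $U=U_{j+1}$, over $D_j$ gives
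$$m_j=m_{j+1}+\int_{D_j}\rho\le(1+\theta_je^{\theta_j})(m_{j+1}+d_j)\le e^{2\theta_j}(m_{j+1}+d_j).$$
By iteration, for all $j<l$,
$$m_j\le e^{8C_1|E|}\Big(m_l+\int_{\{\sigma>0\}}(\eta+2\rho_-)\Big).$$
As $j\to-\infty$, the left side tends to $\tr|A|$. As $l\to\infty$, $m_l$ tends to $\int_{\{\sigma=0\}}\rho$, which is at most $\int_{\{\sigma=0\}}(\eta+2\rho_-)$ by \eqref{k2}. This proves \eqref{ineq} with $C=8C_1$.

In \eqref{state} we may assume that the left side is finite. Since $W\in L^2$ and $|E|<\infty$, we then have $W\in L^1$, and \eqref{ineq} applies.

\medskip
For Part III let $0<\epsilon<1$, and suppose first that $n=1$. The construction has three parameters $r,X,R$, to be chosen large in this order. Take distinct odd primes $p_\beta\in[X,2X]$, indexed by the nonzero $\beta\in\mathbb F_2^r$, and let $N$ be their product. For $\alpha\in\mathbb F_2^r$ let $P_\alpha$ be the product of those $p_\beta$ for which $\alpha\cdot\beta=1$, and let $Q_\alpha=N/P_\alpha$. If $\alpha\ne0$, then $P_\alpha$ has $2^{r-1}$ prime factors, while $N$ has $2^r-1$. Hence
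\begin{equation}\label{code}
N/P_\alpha^2\le2^{2^r}/X\qquad(\alpha\ne0).
\end{equation}

Let $s_\alpha\in\Z/N\Z$ be congruent to $-1$ modulo $P_\alpha$ and to $1$ modulo $Q_\alpha$. Let $S_\alpha$ be the permutation matrix of $j\mapsto s_\alpha j$ on $\Z/N\Z$, and put $S=\sum_\alpha S_\alpha$. As $S_\alpha S_{\alpha'}=S_{\alpha+\alpha'}$, we have $S^*=S$ and $S^2=2^rS$. Thus $S\ge0$ and $\|S\|_{HS}^2=2^r\tr S\ge2^rN$.

For $R\ge N$, $\nu\in\Z$ and $j\in\Z/N\Z$, put
$$\psi_\nu(u)=R^{1/2}g(R(u-\nu)),\qquad e_j=(N/R)^{1/2}\sum_{\nu\equiv j\ (N)}g(\nu/R)\,\psi_\nu .$$
Let $J:\C^N\to L^2(\R)$ send the standard basis to the $e_j$. Since $\langle\psi_\nu,\psi_{\nu'}\rangle=e^{-\pi R^2(\nu-\nu')^2/2}$ and $(N/R)\sum_{\nu\equiv j}g(\nu/R)^2\to1$, we have $J^*J\to I$ as $R\to\infty$. Let $a_\alpha$ be the symbol of $JS_\alpha J^*$. Then $a=\sum_\alpha a_\alpha$ is the symbol of the positive operator $JSJ^*$, and for large $R$,
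\begin{equation}\label{hs}
\|a\|_2^2\ge2^{r-1}N,\qquad\|a_0\|_2^2\le2N .
\end{equation}

Next we estimate $\|a_\alpha\|_1$. With $l=\nu+\nu'$ and $h=\nu-\nu'$,
$$\W(\psi_\nu,\psi_{\nu'})(x,\xi)=2e^{-2\pi R^2(x-l/2)^2}e^{-2\pi\xi^2/R^2}e^{-2\pi ih\xi}.$$
The congruence $\nu\equiv s_\alpha\nu'\pmod N$ means that $P_\alpha$ divides $l$ and $Q_\alpha$ divides $h$. Therefore
$$a_\alpha(x,\xi)=\frac{2\sqrt2\,N}R\sum_{l\in P_\alpha\Z}e^{-\pi l^2/(2R^2)}\,e^{-2\pi R^2(x-l/2)^2}\,e^{-2\pi\xi^2/R^2}\,\Theta_l(\xi),$$
where $\Theta_l(\xi)$ is the sum of $e^{-\pi h^2/(2R^2)}e^{-2\pi ih\xi}$ over all $h\in Q_\alpha\Z$ with $h\equiv l\pmod2$. By Poisson summation, $\Theta_0$ and $\Theta_0+\Theta_1$ are nonnegative. Both have period $1$ and mean $1$. So $|\Theta_l|$ has integral at most $2$ over every unit interval. In the formula for $a_\alpha$, the sum over $l$, the integral in $x$ and the integral in $\xi$ thus contribute $O(R/P_\alpha)$, $O(1/R)$ and $O(R)$ respectively. It follows that $\|a_\alpha\|_1\le cN/P_\alpha$, with an absolute constant $c$.

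Let $b=a-a_0$. By \eqref{code}, $\|b\|_1\le c\,2^r(2^{2^r}N/X)^{1/2}$. In view of \eqref{hs}, we can choose $r,X,R$ so that
$$\|a_0\|_2\le\tfrac12\epsilon\|a\|_2,\qquad\|b\|_1\le\tfrac14\epsilon^2\|a\|_2 .$$
If $n>1$, we multiply $a,a_0,b$ by the Gaussian Wigner function in the remaining variables. Its $L^1$ and $L^2$ norms equal $1$, so these inequalities persist, as does the positivity of $a^w$.

Finally, let $E=\{|b|>\|a\|_2\}$. Then $|E|\le\epsilon^2/4$, and
$$\|b\|_{L^2(E^c)}^2\le\|a\|_2\|b\|_1\le\tfrac14\epsilon^2\|a\|_2^2 .$$
Hence $\|a\|_{L^2(E^c)}\le\epsilon\|a\|_2$, and $a^w/\tr a^w$ is the required state.
\end{proof}

We turn to the Heisenberg group. In the next two lemmas we use the coordinates $(x,y,\tau)$, where $\tau=t+\frac12x\cdot y$. This change of variables preserves measure, and $\hat f(\lambda)$ now has the kernel
\begin{equation}\label{pol}
(\xi,\xi')\longmapsto\iint f(x,\xi'-\xi,\tau)\,e^{i\lambda(\tau+x\cdot\xi)}\,dx\,d\tau .
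\end{equation}
A box is a product of bounded intervals in these coordinates. Put $\|f\|=\|f\|_1+\|f\|_2$.

For $\Lambda>0$, let $\V_\Lambda$ be the set of Schwartz functions $v$ such that every $\hat v(\lambda)$ has rank at most one and $\{\lambda:\hat v(\lambda)\ne0\}$ is a bounded subset of $\{|\lambda|>\Lambda\}$. This set is closed under scalar multiplication. It also contains the sum of any two of its elements whose sets of $\lambda$ are disjoint. In particular,
\begin{equation}\label{sum}
\text{if }v\in\V_\Lambda,\text{ then }v+\V_{\Lambda'}\subset\V_\Lambda\text{ for all large }\Lambda'.
\end{equation}

\begin{Lemma}\label{osc}
Let $\Delta$ be a box, and let $\kappa$ be a bounded measurable function of period $1$ and mean $0$. For every $\Lambda$, the distance in the norm $\|\cdot\|$ from $1_\Delta\,\kappa(L\tau)$ to $\V_\Lambda$ tends to $0$ as $L\to\infty$.
\end{Lemma}

\begin{proof}
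We have $\|1_\Delta\,\kappa(L\tau)\|\le C_\Delta\|\kappa\|_{L^2[0,1]}$ uniformly for $L\ge1$. So we may assume that $\kappa$ is a trigonometric polynomial without constant term. Write $\tilde\varphi(\omega)=\int\varphi(x)e^{ix\cdot\omega}dx$. By a second approximation, we may replace $1_\Delta$ by a product $\alpha(x)\beta(y)\gamma(\tau)$ of Schwartz functions, with $\tilde\gamma$ compactly supported.

For $s\in\R$ put
$$G_s(x,y)=(2\pi)^{-n}\int\tilde\alpha(\omega)\,\beta(y+s\omega)\,e^{-ix\cdot\omega}d\omega .$$
The map $s\mapsto G_s$ is smooth with values in the Schwartz space, and $G_0(x,y)=\alpha(x)\beta(y)$. For real $\theta$ with $|\theta|$ large, define
$$v_\theta(x,y,\tau)=\frac{e^{-i\theta\tau}}{2\pi}\int\tilde\gamma(\nu)\,G_{1/(\theta+\nu)}(x,y)\,e^{-i\nu\tau}d\nu .$$
By \eqref{pol}, the kernel of $\hat v_\theta(\lambda)$ is $\tilde\gamma(\lambda-\theta)\,\tilde\alpha(\lambda\xi)\,\beta(\xi')$. This operator has rank at most one, and it vanishes unless $\lambda\in\theta+\operatorname{supp}\tilde\gamma$.

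As $|\theta|\to\infty$, the function $\tilde\gamma(\nu)G_{1/(\theta+\nu)}(x,y)$ tends to $\tilde\gamma(\nu)\alpha(x)\beta(y)$ in the Schwartz space of $\R^{2n+1}$. Hence $\|v_\theta-\alpha\beta\gamma\,e^{-i\theta\tau}\|\to0$.

Now write $\kappa(\tau)=\sum_{j\ne0}\kappa_je^{-2\pi ij\tau}$, a finite sum. For large $L$, the sets $2\pi jL+\operatorname{supp}\tilde\gamma$ are disjoint and lie in $\{|\lambda|>\Lambda\}$. So $\sum\kappa_jv_{2\pi jL}$ belongs to $\V_\Lambda$, and its distance from $\alpha\beta\gamma\,\kappa(L\tau)$ tends to $0$.
\end{proof}

\begin{Lemma}\label{step}
Let $e\in L^1\cap L^2(\Hn)$, $0<\epsilon\le1$ and $\delta,\Lambda>0$. There are $v\in\V_\Lambda$ and a function $u$, supported on a set of measure at most $\epsilon$, such that
$$\|u\|\le8\epsilon^{-1/2}\|e\|,\qquad\|e+v-u\|\le\delta .$$
\end{Lemma}

\begin{proof}
By density, it suffices to prove this, with $4$ in place of $8$, for a finite sum $e=\sum c_j1_{\Delta_j}$ with disjoint boxes $\Delta_j$ and $c_j\ne0$. Put
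$$b_j=\min\Big(1,\frac{\epsilon|c_j|}{2\|e\|_1}\Big).$$
Let $\kappa_j$ have period $1$, with value $1/b_j$ on $[0,b_j)$ and $0$ on $[b_j,1)$. Set
$$u=\sum c_j1_{\Delta_j}\kappa_j(L_j\tau).$$
If $L_j$ is large, the $j$th term is supported on a set of measure at most $2b_j|\Delta_j|$. These measures add up to at most $\epsilon$. Moreover $\|u\|_1\le2\|e\|_1$, and
$$\|u\|_2^2\le2\sum|c_j|^2|\Delta_j|/b_j\le2\|e\|_2^2+4\|e\|_1^2/\epsilon .$$
Thus $\|u\|\le4\epsilon^{-1/2}\|e\|$.

We have $u-e=\sum c_j1_{\Delta_j}(\kappa_j-1)(L_j\tau)$, and each $\kappa_j-1$ has mean $0$. Choose $L_1,L_2,\dots$ in succession and approximate each term by Lemma \ref{osc}, increasing $\Lambda$ at each step as \eqref{sum} requires. This gives $v\in\V_\Lambda$ within distance $\delta$ of $u-e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heis}]
For Part I, fix $\lambda\neq0$ such that $\hat f(\lambda)\mathcal P=T+F$, with $T$ positive and $F$ of finite rank. The symbol $a_\lambda$ in \eqref{link} is integrable and is supported on a set of finite measure. We have
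$$(\operatorname{Re}a_\lambda)^w=T+\frac{F+F^*}2,\qquad(\operatorname{Im}a_\lambda)^w=\frac{F-F^*}{2i}.$$
Each of these operators has only finitely many negative eigenvalues. By Theorem \ref{main}.I, $a_\lambda=0$. Hence $f^\lambda=0$ for almost every $\lambda$, and so $f=0$.

For Part II, let $0<\epsilon\le1$ and $e_0=-f_0$. Lemma \ref{step} and \eqref{sum} allow us to choose $u_k,v_k$, for $k\ge0$, inductively with the following properties. The function $u_k$ is supported on a set of measure at most $2^{-k-1}\epsilon$, the sum $v_0+\dots+v_k$ belongs to $\V_1$, and with $e_{k+1}=e_k+v_k-u_k$,
$$\|u_k\|\le8\,(2^{k+1}/\epsilon)^{1/2}\|e_k\|,\qquad\|e_{k+1}\|\le2^{-k-1}.$$
Then $\sum\|u_k\|<\infty$. So $f=f_0+\sum u_k$ belongs to $L^1\cap L^2$, and it equals $f_0$ outside a set of measure at most $\epsilon$. Since
$$v_0+\dots+v_k=f_0+u_0+\dots+u_k+e_{k+1},$$
the left side tends to $f$ in $L^1$. For every $\lambda\ne0$, the operator $\hat f(\lambda)$ is therefore a norm limit of operators of rank at most one, and so has rank at most one.

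Finally, take $f_0$ to be the indicator function of a set of measure $2\epsilon$. Then $f\ne0$, and $f$ is supported on a set of measure at most $3\epsilon$.
\end{proof}

\end{document}
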